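\documentclass[11pt,aps,amssymb,nofootinbib,amsmath]{revtex4}
\usepackage{bm}
\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\e}{\varepsilon}
\newcommand{\Li}{\mathrm{Li}_2}

\begin{document}

\title{Gluon-induced electromagnetic radiation by quark-gluon plasma\\ in strong magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The photon spectrum of a weakly coupled quark-gluon plasma with massless quarks is derived at leading order in the strong-field regime $eB\gg T^2,\omega^2$. In this regime synchrotron radiation is exponentially small and one-photon annihilation is forbidden. Photons are produced instead by Compton scattering, bremsstrahlung and gluon decay. All three processes follow from one current, which is fixed by the drift of quarks in the gluon field and by the axial anomaly. Their rates are obtained for both photon polarizations as functions of the field-induced gluon mass $M\sim\sqrt{\alpha_s eB}$. At small $M/T$ the spectrum is expressed through dilogarithms, is unpolarized, and decreases with the field as $\alpha\alpha_sT^4/eB$. At large $M/T$ it levels off at order $\alpha\alpha_s^2T^2$, up to a logarithm, and becomes linearly polarized.
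\end{abstract}

\maketitle

\section{Introduction}\label{sec:intr}

A magnetic field allows the quarks of a quark-gluon plasma (QGP) to emit photons without the help of the strong interaction. Tuchin \cite{Tuchin:2012} calculated the two processes of order $\alpha$, synchrotron radiation and one-photon annihilation, as sums over Landau levels, and argued that the radiation grows with the field. This one-loop rate has since been studied quasi-classically \cite{Tuchin:2014}, obtained from the polarization tensor and analyzed numerically \cite{Wang:2020,Wang:2021,Wang:2023}, and extended to rotating and chiral plasmas \cite{Buzzegoli:2026,Kroth:2026}. Less is known about processes with gluons. At $B=0$ they make up the entire leading-order rate \cite{AMY}. Zakharov \cite{Zakharov} included a magnetic field in the collinear part of that rate, assuming that the quark trajectories are only slightly bent. Ayala et al.\ \cite{Ayala:2022,Ayala:2026} calculated fusion and splitting of massless collinear gluons through a quark loop, most recently at arbitrary $B$. Wang and Shovkovy \cite{Wang:2023} pointed out that the gluon-mediated $2\to2$ processes had not been analyzed in a magnetic field, so that the range of validity of the one-loop rate was unknown.

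This paper solves that problem on the strong-field side, where the quarks occupy the lowest Landau level (LLL). For massless quarks the one-loop rate is not the leading term there. The leading term comes from processes with gluons, and to my knowledge it has not been calculated before. The plasma is taken to be in equilibrium at temperature $T$ in a constant field. The photon energy $\omega$ is of order $T$, and the emission angle $\theta\neq0,\pi$ relative to the field is fixed. Leading order means first order in $\alpha$ and the limit
\begin{equation}\label{regime}
\alpha_s\to0\,,\qquad \frac{T^2}{eB}\to 0\,,\qquad \frac{M}{T}\ \text{arbitrary but bounded}\,,
\end{equation}
where
\begin{equation}\label{M}
M^2=\frac{\alpha_s}{\pi}\,Z\,eB\,,\qquad Z=\sum_f|z_f|\,,
\end{equation}
and $e_f=z_fe$ are the quark charges.

Several ingredients of the calculation are known. The gluon mass \eq{M} and the corresponding propagator can be found in \cite{Miransky,Hattori}. Longitudinal charge transport in the LLL is the chiral magnetic wave of \cite{KharzeevYee}, and bosonization along the field lines was developed in \cite{KharzeevYee,Iqbal}. The drift of a charge in crossed fields underlies low-frequency Thomson scattering in a strong field \cite{Canuto} and appears in the kinetic theory of LLL fermions \cite{LinYang}. An anomalous source of photons in a magnetic field was proposed, in a different setting, in \cite{FukushimaMameda}. The new step is to combine the drift and the anomaly into an expression for the radiating current that is bilinear in the color modes of the plasma. All leading-order processes then follow from a single loop integral.

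The current is derived in Sec.~\ref{sec:current} and the emission amplitudes in Sec.~\ref{sec:ampl}. The three processes are treated in Secs.~\ref{sec:compton}--\ref{sec:decay}. The main result is the sum of \eq{RC}, \eq{RB} and \eq{RD}. Its dependence on the field is discussed in Sec.~\ref{sec:total} and its limitations in Sec.~\ref{sec:concl}. The Appendix contains the power counting of the omitted terms.

\section{Electromagnetic current}\label{sec:current}

Let the field point along $z$, and put $b_f=|e_f|B$, $e^2=4\pi\alpha$, $g^2=4\pi\alpha_s$ and $d_A=N_c^2-1$. The subscript $\bot$ refers to the plane orthogonal to the field. The photon momentum is $k=(\omega,\kappa,0,k_z)$, with
\begin{equation}
\kappa=\omega\sin\theta\,,\quad k_z=\omega\cos\theta\,,\quad
\omega_\pm=\tfrac12(\omega\pm k_z)\,,\quad 4\omega_+\omega_-=\kappa^2\,.
\end{equation}
The polarization vectors are $\bm\epsilon_1=(0,1,0)$ and $\bm\epsilon_2=(\cos\theta,0,-\sin\theta)$. The Bose and Fermi distributions are denoted by $n$ and $f$. The spectrum is determined by the thermal correlator of the electromagnetic current:
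\begin{equation}\label{def}
R_\lambda\equiv\omega\frac{dN_\lambda}{dVdt\,d^3k}
=\frac{1}{16\pi^3}\int d^4x\,e^{ik\cdot x}
\langle\bm\epsilon_\lambda\cdot\bm J(0)\;\bm\epsilon_\lambda\cdot\bm J(x)\rangle\,,
\qquad R=R_1+R_2\,.
\end{equation}

Each flavor consists of two Weyl fields. In the LLL the quarks and antiquarks of one Weyl field all move along $z$ with the same velocity $v=\pm1$, equal to the chirality times the sign of $e_f$. Gauge interactions do not mix the Weyl fields.

Consider first the order $g^0$. A transition within the LLL releases a momentum with $\omega=vk_z$, so it cannot produce a photon at $\theta\neq0,\pi$. Annihilation involving an excited level requires $\kappa^2\ge2b_f$. In a synchrotron transition $l\to l'<l$, a quark of energy $\e$ and longitudinal momentum $P$ must satisfy $2(\e\omega-Pk_z)=2(l-l')b_f+\kappa^2$. Since $|P|\le\e$,
\begin{equation}\label{thr}
\e\ge\frac{b_f}{\omega(1+|\cos\theta|)}\,.
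\end{equation}
The one-loop rate therefore decreases at least as fast as $\exp(-b_f/2\omega T)$, up to powers.

\subsection{Transverse components}

Now switch on the chromoelectric and chromomagnetic fields $\bm E=\bm E^at^a$ and $\bm H=\bm H^at^a$. Take a right-handed field $\psi=(u,d)^T$ with $e_f>0$, so that $v=1$, and write $b=b_f$. Let $\pi_0$ and $\bm\pi$ be the kinetic energy and momentum operators, and let $\Pi=\pi_x+i\pi_y$. The Weyl equation reads
\begin{equation}\label{weyl}
(\pi_0-\pi_z)u=\Pi^\dagger d\,,\qquad (\pi_0+\pi_z)d=\Pi u\,.
\end{equation}
At $g=0$ the operator $\Pi/\sqrt{2b}$ is an oscillator lowering operator, and the LLL states have $\Pi u=0$ and $d=0$. Acting with $\Pi$ on the first equation and using the second gives the exact relation
\begin{equation}\label{deq}
\left[\Pi\Pi^\dagger-(\pi_0-\pi_z)(\pi_0+\pi_z)\right]d
=[\Pi,\pi_0-\pi_z]\,u=-ig(\mathcal E_x+i\mathcal E_y)\,u\,,
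\end{equation}
where $\bm{\mathcal E}=\bm E+\hat{\bm z}\times\bm H$. The relevant components of the current are $J_x+iJ_y=2e_fu^\dagger d$ and $J_0-J_z=2e_fd^\dagger d$.

Let an LLL quark of energy $\e$ absorb a four-momentum $(p_0,\bm p_\bot,p_z)$ from the gluon field, emit the photon, and return to the LLL with energy $\e'=\e+p_0-\omega$. Both signs of $\e$ and $\e'$ are allowed, which accounts for antiquarks. From here on $p=|\bm p_\bot|$, and similarly $q=|\bm q_\bot|$.

At first order in $g$ the operator on the left of \eq{deq} has eigenvalues $2b(l+1)-s$, where $l=0,1,\ldots$ and $s=(\e+p_0)^2-(\e+p_z)^2$. A transverse plane wave is the product of a unitary operator acting on the guiding center and an oscillator displacement by $\beta_p$, with $|\beta_p|^2=p^2/2b$. The displacement connects the ground state to the $l$'th state with amplitude $e^{-|\beta_p|^2/2}\beta_p^l/\sqrt{l!}$. The transition current is thus
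\begin{equation}\label{exact}
\langle J_x+iJ_y\rangle=-\frac{ig}{B}(\mathcal E_x^a+i\mathcal E_y^a)\,t^a\,U\,
e^{-(\kappa^2+p^2)/4b}\sum_{l=0}^\infty\frac{\xi^l}{l!\,(l+1-s/2b)}\,.
\end{equation}
Here $U$ is a unitary matrix in the guiding-center labels and $\xi=\beta_k^*\beta_p$, so that $|\xi|=\kappa p/2b$. The element of $J_x-iJ_y$ has the same form with $i\to-i$, $\xi\to\xi^*$ and $s\to\bar s=(\e'-p_0)^2-(\e'-p_z)^2$. The element of $J_0-J_z$ vanishes at this order.

The matrix element of $-(ig/B)\,u^\dagger(\mathcal E_x+i\mathcal E_y)u$ is given by \eq{exact} with the sum replaced by $e^\xi$. The two coincide when $|s|\ll b$ and $|\xi|\ll1$. For $\kappa\sim T$ the second condition holds even if $p\sim\sqrt b$. The other Weyl fields are obtained by reflection and by reversing $\bm B$. Summing over the flavors at fixed $v$ gives
\begin{equation}\label{drift}
\bm J_{v\bot}=\frac{\varrho^a_v}{B}\,(\bm E^a+v\hat{\bm z}\times\bm H^a)\times\hat{\bm z}\,,
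\qquad J_{vz}=vJ_{v0}\,,
\end{equation}
where $\varrho_v^a=g\sum_f\psi_{fv}^\dagger t^a\psi_{fv}$ is the color charge density. This is the drift caused by the color Lorentz force. The electric charges have dropped out of it.

\subsection{Longitudinal component}

The number current of a Weyl field has the anomalous divergence $\pm g^2\bm E^a\cdot\bm H^a/8\pi^2$, the sign being the chirality. Multiplying by $e_f$ and summing over the flavors at fixed $v$ yields
\begin{equation}\label{anom}
(\partial_t+v\partial_z)J_{v0}+\bm\nabla_\bot\cdot\bm J_{v\bot}
=v\,\frac{M^2}{2B}\,\bm E^a\cdot\bm H^a\,.
\end{equation}
For the Fourier component $e^{-ik\cdot x}$ the solution is
\begin{equation}\label{J0}
J_{v0}=\frac{1}{\omega-vk_z}\left(\kappa J_{vx}+iv\,\frac{M^2}{2B}\bm E^a\cdot\bm H^a\right).
\end{equation}
The anomaly cancels in the total charge, but not in the total $J_z$. Introduce $\varrho=\varrho_++\varrho_-$ and $j=\varrho_+-\varrho_-$. Using $\cos\theta-v\sin^2\theta/(1-v\cos\theta)=-v$ and $\sum_v(\omega-vk_z)^{-1}=2\omega/\kappa^2$, one finds $\bm\epsilon_\lambda\cdot\bm J=-O_\lambda/B$ with
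\begin{equation}\label{O}
O_1=\varrho^aE_x^a-j^aH_y^a\,,\qquad
O_2=j^aE_y^a+\varrho^aH_x^a+\frac{iM^2}{\kappa}\,\bm E^a\cdot\bm H^a\,.
\end{equation}

\section{Emission amplitudes}\label{sec:ampl}

At leading order the color fields and currents in \eq{O} fluctuate as Gaussian variables (see the Appendix). Their equations of motion are linear, and the color index can be suppressed. A Weyl field supplies $b_f/2\pi$ one-dimensional channels per unit area, each with the two-dimensional anomaly $(\partial_t+v\partial_z)\psi^\dagger t^a\psi=vgE^a_z/4\pi$. Hence
\begin{equation}\label{lin}
\partial_t\varrho+\partial_zj=0\,,\qquad \partial_tj+\partial_z\varrho=M^2E_z\,.
\end{equation}
Together with the Maxwell equations for $\bm E$ and $\bm H$, these conserve the energy with density $\frac12(\bm E^2+\bm H^2)+(\varrho^2+j^2)/2M^2$. Quantization with this energy reproduces the free-quark correlator $\langle\varrho_v\varrho_v\rangle(q)=\pi M^2\delta(q_0-vq_z)\,q_0n(q_0)$, which follows from
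\begin{equation}\label{bos}
\int_{-\infty}^\infty d\e\,f(\e)[1-f(\e-q_0)]=q_0\,n(q_0)\,.
\end{equation}

Write a plane wave $e^{-iq\cdot x}$ as
\begin{gather}
\varrho=-iMq_z\phi\,,\quad j=-iMq_0\phi\,,\quad
\bm E=\chi\,\bm e-\zeta\,\bm h\,,\quad \bm H=\chi\,\bm h+\zeta\,\bm e\,,\label{wave}\\
\bm e(q)=(-q_zq_x,\,-q_zq_y,\,q_\parallel^2)\,,\qquad \bm h(q)=q_0\,(q_y,\,-q_x,\,0)\,,\nonumber
\end{gather}
where $q_\parallel^2=q_0^2-q_z^2$. The equations of motion become
\begin{equation}\label{eom}
(q^2-q_\parallel^2)\chi=M\phi\,,\qquad q_\parallel^2(\phi+M\chi)=0\,,\qquad (q^2-q_\parallel^2)\zeta=0\,.
\end{equation}
The canonical normalization is $|\bm E|^2+|\bm H|^2+(|\varrho|^2+|j|^2)/M^2=2q_0^2$. With $\mu_q^2=q^2+M^2$, the three modes and their non-vanishing amplitudes are
\begin{equation}\label{modes}
\begin{array}{llll}
S:\quad & q_\parallel^2=0\,,\quad & \phi=q/\mu_q\,,\quad & \chi=M/(q\mu_q)\,;\\[2pt]
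P: & q_\parallel^2=\mu_q^2\,,\quad & \phi=-M/\mu_q\,,\quad & \chi=1/\mu_q\,;\\[2pt]
G: & q_\parallel^2=q^2\,, & \zeta=1/q\,. &
\end{array}
\end{equation}
Mode $P$ is the gluon of mass $M$, and $G$ is the gluon that stays massless. Mode $S$ is a color-octet chiral magnetic wave. It represents the particle-hole and quark-antiquark excitations of the LLL together with their gluon field.

Let $V_\lambda$ be the term of $O_\lambda$ bilinear in two waves whose four-momenta $q^\mu$ and $p^\mu$ add up to $k^\mu$. Then $p_y=-q_y$ and $q_x+p_x=\kappa$. Define
\begin{equation}
\sigma=q_0p_0-q_zp_z\,,\qquad w=q_0p_z-q_zp_0\,,\qquad \tau=\bm q_\bot\cdot\bm p_\bot\,.
\end{equation}
These obey $2\sigma=\kappa^2-q_\parallel^2-p_\parallel^2$, $w^2=\sigma^2-q_\parallel^2p_\parallel^2$ and $\kappa p_x=\tau+p^2$. The anomalous term is evaluated with
\begin{align}
\bm e(q)\cdot\bm h(p)+\bm h(q)\cdot\bm e(p)&=-\kappa q_yw\,,&
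\bm e(q)\cdot\bm e(p)-\bm h(q)\cdot\bm h(p)&=q_\parallel^2p_\parallel^2-\tau\sigma\,.
\end{align}
Let $A$ and $A'$ stand for $S$ or $P$, with primes marking the second wave. Substituting \eq{wave} into \eq{O} and using \eq{eom} gives
\begin{align}
V_1^{AA'}&=-iM\sigma\,(\phi\chi'p_x+\phi'\chi q_x)\,,&
V_2^{AA'}&=-iMwq_y\,(\phi\chi'+\phi'\chi+M\chi\chi')\,,\label{VAA}\\
V_1^{AG}&=\frac{iM}{p}\,\phi\,wq_y\,,&
V_2^{AG}&=-\frac{iM}{\kappa p}\left[(\phi+M\chi)\tau\sigma+\phi\,p^2(\sigma+q_\parallel^2)\right],\label{VAG}\\
V_1^{GG}&=0\,,& V_2^{GG}&=\frac{iM^2}{qp}\,wq_y\,.\label{VGG}
\end{align}

These amplitudes can be tested in QED, where $M^2/B=4\pi(\alpha/\pi)^{3/2}$ and $V_\lambda/B$ is the three-photon vertex. An external photon of polarization 2 has $\chi=(q_\parallel^2)^{-1/2}$ and $\phi=-M\chi$. Then $|V_1^{AG}|=M^2|wq_y|\chi/p$ and $|V_1^{AA'}|=M^2\kappa|\sigma|\chi\chi'$. This agrees with the photon-splitting amplitudes in Eqs.~(46) and (47) of \cite{Chistyakov} at zero electron mass, where their function $\mathcal G$ equals $-1$. Furthermore, $|V_2^{AG}|=M^2p\,|q_0\omega-q_zk_z|\,\chi/\kappa$ is $|V_1^{AA'}|$ with two legs interchanged, as Bose symmetry demands. This last property would fail with any other coefficient of the anomalous term in \eq{O}.

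A mode with dispersion law $q_\parallel^2=m^2$ has the Wightman function $2\pi\delta(q_\parallel^2-m^2)|n(q_0)|$, where negative $q_0$ describes an outgoing quantum. Apply Wick's theorem to \eq{def} and integrate the two delta functions over $q_0$ and $q_z$. The Jacobian is $4|w|$, so the pair of modes $X,Y$ contributes
\begin{equation}\label{master}
R^{XY}_\lambda=\frac{d_A}{256\pi^5B^2}\,\frac{1}{1+\delta_{XY}}
\int d^2q_\bot\sum_\pm|n(q_0)n(p_0)|\,\frac{|V^{XY}_\lambda|^2}{|w|}\,.
\end{equation}
The integral runs over the region $w^2>0$, and the sum over the two solutions for $(q_0,q_z)$.

The $PP$ channel is closed because $|\mu_q-\mu_p|<\kappa<\mu_q+\mu_p$. In the $GG$ channel $w^2=-\kappa^2q_y^2$, which leaves only collinear momenta, and there \eq{VGG} vanishes. The channels $SG$, $SP$, $SS$ and $PG$ remain. Their rates share the factor
\begin{equation}\label{C}
C=\frac{d_AM^2}{16\pi^4B^2}=\frac{d_AZ\,\alpha\alpha_s}{4\pi^4\,eB}\,.
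\end{equation}

\section{Compton scattering}\label{sec:compton}

Let the $S$ wave have $q_0=\nu$ and $q_z=\pm\nu$, and let the second quantum be a gluon $X=G,P$ of mass $M_G=0$ or $M_P=M$. Then
\begin{equation}\label{kin}
\sigma=2\nu\omega_\mp\,,\qquad |w|=|\sigma|\,,\qquad p^2=\kappa^2-M_X^2-4\nu\omega_\mp\,.
\end{equation}
Since $p^2\ge0$ implies $\nu\le\omega_\pm$, the gluon is always absorbed. These channels comprise Compton scattering on quarks and antiquarks and its crossed forms $q\bar qg\to\gamma$ and $g\to q\bar q\gamma$. The reaction $q\bar q\to g\gamma$ does not occur.

Inserting \eq{modes} into \eq{VAA} and \eq{VAG}, and using $\tau^2=q^2p^2-\kappa^2q_y^2$, one obtains
\begin{align}
\frac{|V_1^{SG}|^2}{M^2\sigma^2}&=\frac{q_y^2}{p^2}\left(1-\frac{M^2}{\mu_q^2}\right),&
\frac{|V_2^{SG}|^2}{M^2\sigma^2}&=\frac{p_x^2}{p^2}+\frac{M^2}{\kappa^2}
\left(1-\frac{\kappa^2q_y^2}{q^2p^2}-\frac{p^2}{\mu_q^2}\right),\nonumber\\
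\frac{|V_2^{SP}|^2}{M^2\sigma^2}&=\frac{q_y^2}{\mu_p^2}\left(1-\frac{M^2}{\mu_q^2}\right),&
\frac{|V_1^{SP}|^2}{M^2\sigma^2}&=\frac{p_x^2}{\mu_p^2}+\frac{M^2}{\mu_p^2}
\left(1-\frac{q_y^2}{q^2}-\frac{\kappa^2}{\mu_q^2}\right).\label{sq}
\end{align}
The thermal factors do not depend on the direction of $\bm p_\bot$. Put $Q=\kappa^2+p^2+M^2$ and $D=\sqrt{Q^2-4\kappa^2p^2}$. Since $\mu_q^2=Q-2\kappa p_x$, the averages over this direction are
\begin{equation}
\left\langle\frac{1}{\mu_q^2}\right\rangle=\frac1D\,,\qquad
\left\langle\frac{q_y^2}{\mu_q^2}\right\rangle=\frac{p^2}{Q+D}\,,\qquad
\left\langle\frac{q_y^2}{q^2}\right\rangle=\frac12\min\left(1,\frac{p^2}{\kappa^2}\right).
\end{equation}
The averages of \eq{sq} are therefore
\begin{align}
W_1^G&=\frac12-\frac{M^2}{Q+D}\,,&
W_2^G&=\frac12+\frac{M^2}{\kappa^2}\left[1-\frac12\min\left(1,\frac{\kappa^2}{p^2}\right)-\frac{p^2}{D}\right],\nonumber\\
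W_2^P&=\frac{p^2}{\mu_p^2}\,W_1^G\,,&
W_1^P&=\frac{p^2}{2\mu_p^2}+\frac{M^2}{\mu_p^2}\left[1-\frac12\min\left(1,\frac{p^2}{\kappa^2}\right)-\frac{\kappa^2}{D}\right].\label{W}
\end{align}
After averaging, the measure in \eq{master} is $\pi\,dp^2=4\pi\omega_\mp|d\nu|$. The Compton spectrum is
\begin{equation}\label{RC}
R_\lambda^{\rm Compt}=\frac C2\sum_{X=G,P}\sum_\pm\omega_\mp^2
\int_{-\infty}^{\omega_\pm-M_X^2/4\omega_\mp}d\nu\;\nu\,n(\nu)\,n(\omega-\nu)\,W_\lambda^X\,,
\end{equation}
with $p^2$ given by \eq{kin}. The integrand is bounded and decays exponentially.

\subsection{Small gluon mass}

As $M\to0$ all four weights \eq{W} tend to $1/2$, so the two polarizations have equal rates. The integral can be taken with the identity $n(\nu)n(\omega-\nu)=n(\omega)[1+n(\nu)+n(\omega-\nu)]$:
\begin{align}
R^{(0)}=C\,n(\omega)\sum_\pm\omega_\mp^2\bigg\{&\frac{\omega_\pm^2}{2}+\frac{\pi^2T^2}{6}
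-\omega_\pm T\ln\left(1-e^{-\omega_\mp/T}\right)\nonumber\\
&+T^2\left[\Li\left(1-e^{-\omega_\pm/T}\right)-\Li\left(e^{-\omega_\mp/T}\right)\right]\bigg\}\,.\label{closed}
\end{align}
This is the strong-field rate at order $\alpha\alpha_s$. It scales as $1/B$ because the number of quarks grows as $B$, while the square of their drift velocity falls as $1/B^2$.

Eq.~\eq{closed} can also be obtained directly from \eq{exact}, which supplies its power corrections as well. The density of initial quark states is $b_f\,d\e/4\pi^2$. For $v=\pm1$ a free gluon must have $p_0\mp p_z=2\omega_\mp$, and its phase space reduces to $dp_0/4\pi$ with $p_0>\omega_\mp$. The sum of $\mathcal E_i\mathcal E_j^*$ over its polarizations is $4\omega_\mp^2\delta_{ij}$ for $i,j=x,y$. By current conservation, the sum over photon polarizations is $|J_x|^2+|J_y|^2$. Averaging over the azimuth of $\bm p_\bot$, that is over the phase of $\xi$, removes the interference between different $l$. The rate becomes
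\begin{equation}\label{direct}
C\sum_f\frac{|z_f|}{Z}\sum_\pm\omega_\mp^2\int_{\omega_\mp}^\infty dp_0\,n(p_0)
\int_{-\infty}^\infty d\e\,f(\e)[1-f(\e')]\,\mathcal F_f\,,
\end{equation}
where
\begin{equation}
\mathcal F_f=\frac12e^{-(\kappa^2+p^2)/2b_f}\sum_{l=0}^\infty\frac{1}{l!^2}
\left(\frac{\kappa p}{2b_f}\right)^{2l}
\left[\frac{1}{(l+1-s/2b_f)^2}+\frac{1}{(l+1-\bar s/2b_f)^2}\right],
\end{equation}
with $p^2=4\omega_\mp(p_0-\omega_\mp)$, $s=p^2+4\omega_\mp\e$ and $\bar s=p^2-4\omega_\mp\e'$.

The poles of $\mathcal F_f$ describe real excitation of a higher level followed by synchrotron emission. They lie at energies of exponentially small thermal weight and belong to the one-loop rate. Accordingly, \eq{direct} is to be read as an asymptotic series in $1/b_f$. Since $s+\bar s=\kappa^2+p^2$, the first correction cancels:
\begin{equation}\label{Fexp}
\mathcal F_f=1+\frac{s^2+\bar s^2-s\bar s+\kappa^2p^2/4}{4b_f^2}+\mathcal O(b_f^{-3})\,.
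\end{equation}
Setting $\mathcal F_f=1$ and using \eq{bos} reproduces \eq{closed}.

The power radiated per unit volume at this order is $\mathcal P=\int d^3k\,R^{(0)}$. With $d^3k=4\pi\omega\,d\omega_+d\omega_-$, integration at fixed $\omega$ and $p_0$ gives
\begin{equation}
\mathcal P=\frac{8\pi C}{3}\int_0^\infty\! d\omega\int_0^\infty\! dp_0\,\omega\,
[\min(\omega,p_0)]^3(\omega-p_0)\,n(\omega-p_0)\,n(p_0)\,.
\end{equation}
In units of $T^7$, the region $\omega>p_0$ contributes $12\zeta_3\zeta_4+24\zeta_2\zeta_5$ to the integral, where $\zeta_m$ are values of the Riemann zeta function. The region $\omega<p_0$ contributes $24\sum_{m\ge l\ge1}l^{-5}m^{-2}$, and this Euler sum equals $11\zeta_7-4\zeta_2\zeta_5-2\zeta_3\zeta_4$. Thus
\begin{equation}\label{power}
\mathcal P=\frac{8}{\pi^3}\left(22\zeta_7-6\zeta_2\zeta_5-3\zeta_3\zeta_4\right)
d_AZ\alpha\alpha_s\frac{T^7}{eB}\approx2.08\,d_AZ\alpha\alpha_s\frac{T^7}{eB}\,.
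\end{equation}

\subsection{Low and high photon energy}

The limits of \eq{closed} are
\begin{align}
R^{(0)}&\approx CT^2\sum_\pm\omega_\pm^2\left(1+\ln\frac{T}{\omega_\pm}\right),&&\omega\ll T\,,\\
R^{(0)}&\approx\frac{C}{16}\,\omega^4\sin^4\theta\;e^{-\omega/T}\,,&&\omega_\pm\gg T\,.
\end{align}
To logarithmic accuracy, soft photons are distributed as $1+\cos^2\theta$ and prefer the field direction. Hard photons are emitted across the field. At midrapidity $\cos\theta=\sin\varphi$, where $\varphi$ is the azimuth measured from the reaction plane. The elliptic coefficient of $R^{(0)}$ therefore goes from $v_2=-1/6$ at low energy to $v_2=2/3$ at high energy, where also $v_4=1/6$.

\section{Bremsstrahlung}\label{sec:brem}

In the $SS$ channel two counter-propagating waves merge into a photon. In terms of particles, this is photon emission in the collision of a right-mover with a left-mover, together with the crossed reactions. The energies of the waves are $\omega_+$ and $\omega_-$, and $\sigma=|w|=\kappa^2/2$. From \eq{VAA},
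\begin{equation}
V_1^{SS}=-iM^2\sigma\,\frac{q^2p_x+p^2q_x}{qp\,\mu_q\mu_p}\,,\qquad
V_2^{SS}=-iM^2wq_y\,\frac{q^2+p^2+M^2}{qp\,\mu_q\mu_p}\,.
\end{equation}
With $(q^2p_x+p^2q_x)^2=\kappa^2q^2p^2-q_y^2(q^2-p^2)^2$, the squares can be written as
\begin{align}
\frac{|V_1^{SS}|^2}{M^4\sigma^2}&=\frac{\kappa^2}{\mu_q^2\mu_p^2}
-q_y^2\left[\frac{1}{q^2\mu_q^2}+\frac{1}{p^2\mu_p^2}-\frac{1}{\mu_q^2p^2}-\frac{1}{q^2\mu_p^2}\right],\label{SS1}\\
\frac{|V_2^{SS}|^2}{M^4\sigma^2}&=
q_y^2\left[\frac{1}{q^2\mu_q^2}+\frac{1}{p^2\mu_p^2}+\frac{1}{q^2p^2}+\frac{1}{\mu_q^2\mu_p^2}\right].\label{SS2}
\end{align}

The integral of \eq{SS2} is logarithmic at large $q$, so momentum transfers $q\sim\sqrt{b_f}$ must be included. In this region screening and the anomalous term are negligible, and each quark radiates in the one-gluon field of the other. As shown below \eq{exact}, the drift formula \eq{drift} still holds. The only change is that the density correlator of flavor $f$ acquires the LLL form factor $e^{-q^2/2b_f}$, familiar from heavy-quark diffusion \cite{FHYY}. The integrand is therefore multiplied by $F^2$, where $F=\sum_f|z_f|e^{-q^2/2b_f}/Z$. In a logarithmic integral this is equivalent to the cutoff $q<\Lambda$ with
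\begin{equation}\label{Lambda}
\ln\Lambda^2=\sum_{f,f'}\frac{|z_fz_{f'}|}{Z^2}\ln\frac{2b_fb_{f'}}{b_f+b_{f'}}-\gamma_E\,.
\end{equation}

Combining denominators gives
\begin{align}
K(m_1,m_2)&\equiv\frac2\pi\int\frac{d^2q_\bot\,q_y^2F^2}{(q^2+m_1^2)(p^2+m_2^2)}\nonumber\\
&=\int_0^1dt\left[\ln\frac{\Lambda^2}{tm_1^2+(1-t)m_2^2+t(1-t)\kappa^2}-1\right],
\end{align}
up to terms that vanish as $\Lambda\to\infty$. Let $r=\sqrt{1+4M^2/\kappa^2}$ and $L=\ln[(r+1)/(r-1)]$. Then
\begin{gather}
K(0,0)=\ln\frac{\Lambda^2}{\kappa^2}+1\,,\qquad K(M,M)=\ln\frac{\Lambda^2}{M^2}+1-rL\,,\nonumber\\
K(M,0)=\ln\frac{\Lambda^2}{M^2}+1-\left(1+\frac{M^2}{\kappa^2}\right)\ln\left(1+\frac{\kappa^2}{M^2}\right).
\end{gather}
The first two terms in each bracket of \eq{SS1} and \eq{SS2} give $K(M,0)$ at $\kappa=0$, which is $\ln(\Lambda^2/M^2)$. The remaining integral is $\int d^2q_\bot\,\kappa^2/(\mu_q^2\mu_p^2)=2\pi L/r$. Substitution into \eq{master} yields
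\begin{equation}\label{RB}
R_\lambda^{\rm brem}=\frac{CM^2}{8}\,\omega_+\omega_-\,n(\omega_+)\,n(\omega_-)\,I_\lambda\,,
\end{equation}
where
\begin{equation}\label{I}
I_1=1+\frac{2L}{r}-\left(1+\frac{M^2}{\kappa^2}\right)\ln\left(1+\frac{\kappa^2}{M^2}\right),\qquad
I_2=\ln\frac{\Lambda^4}{M^3\kappa}+1-\frac{rL}{2}\,.
\end{equation}

At small $M$ the sum $I_1+I_2$ contains $2\ln(\kappa^2/M^2)$, which is due to a nearly real gluon moving along the field. Such a collinear logarithm must cancel in the total rate, and it does. For $p\ll\kappa$ one has $W_1^P+W_2^P\approx1-M^2/\mu_p^2$, and the second term contributes $-\frac14CM^2\omega_+\omega_-n(\omega_+)n(\omega_-)\ln(\kappa^2/M^2)$ to \eq{RC}.

\section{Gluon decay}\label{sec:decay}

In the $PG$ channel the condition $w^2>0$ and the triangle inequality for $\kappa$, $q$ and $p$ leave only $\mu_q>\kappa+p$. This is the decay $P\to G\gamma$. Let $\ell^\mu=-p^\mu$ be the momentum of the outgoing gluon. The mass-shell condition $2\ell\cdot k=M^2$ fixes its angle $\vartheta$ relative to the photon. If $\eta$ is its azimuth around the photon, then
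\begin{gather}
\cos\vartheta=1-\frac{M^2}{2\omega\ell_0}\,,\quad
\ell_y=\ell_0\sin\vartheta\sin\eta\,,\quad
\ell_z=\ell_0(\cos\vartheta\cos\theta+\sin\vartheta\sin\theta\cos\eta)\,,\nonumber\\
p^2=\ell_0^2-\ell_z^2\,,\qquad \mu_q^2=(\omega+\ell_0)^2-(k_z+\ell_z)^2\,,\qquad
w^2=(\omega\ell_z-k_z\ell_0)^2\,.
\end{gather}
In these variables the measure $d^2q_\bot\sum_\pm|w|^{-1}$ of \eq{master} equals $d\ell_0\,d\eta/\omega$. Using \eq{VAG} and $(\sigma+\mu_q^2)^2=w^2+\kappa^2\mu_q^2$, one finds
\begin{gather}
R_\lambda^{\rm decay}=\frac{CM^2}{8\omega}\int_{M^2/4\omega}^\infty d\ell_0\,
n(\omega+\ell_0)[1+n(\ell_0)]\int_0^{2\pi}\frac{d\eta}{2\pi}\,\mathcal U_\lambda\,,\label{RD}\\
\mathcal U_1=\frac{w^2\ell_y^2}{\mu_q^2p^2}\,,\qquad
\mathcal U_2=p^2\left(1+\frac{w^2}{\kappa^2\mu_q^2}\right).\nonumber
\end{gather}

For $M\ll T$ the decay is collinear, with $\mathcal U_1\to0$ and $\mathcal U_2\to\ell_0^2\sin^2\theta$. It is the equilibrium counterpart of the gluon splitting studied in \cite{Ayala:2022,Ayala:2026}, and it is smaller than \eq{closed} by a factor of order $M^2/T^2$. Fusion of two gluons $G$ or $P$ does not contribute once the dispersion laws \eq{modes} are taken into account.

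\section{Total spectrum}\label{sec:total}

The leading-order spectrum in the regime \eq{regime} is
\begin{equation}\label{total}
R_\lambda=R_\lambda^{\rm Compt}+R_\lambda^{\rm brem}+R_\lambda^{\rm decay}\,,
\end{equation}
with the three terms given by \eq{RC}, \eq{RB} and \eq{RD}. It contains no undetermined cutoff. For $M^2\ln(1/\alpha_s)\ll T^2$ it reduces to \eq{closed}.

Consider next the limit $M\gg T,\omega$ of \eq{total}. The channels with a $P$ gluon are exponentially small. In the others $I_1\to0$ and $rL\to2$, while $W_1^G$ stays bounded and $W_2^G$ grows as $M^2$. Consequently $R_1/R_2\to0$ and
\begin{align}
R\to\frac{d_AZ^2\alpha\alpha_s^2}{32\pi^5}\bigg\{&\omega_+\omega_-\,n(\omega_+)\,n(\omega_-)\ln\frac{\Lambda^4}{M^3\kappa}\nonumber\\
&+\sum_\pm\frac{\omega_\mp}{\omega_\pm}\int_{-\infty}^{\omega_\pm}d\nu\,\nu\,n(\nu)\,n(\omega-\nu)
\left[1-\frac12\min\left(1,\frac{\omega_\pm}{\omega_\pm-\nu}\right)\right]\bigg\}\,.\label{large}
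\end{align}
The radiation is now polarized in the plane of $\bm k$ and $\bm B$. The field enters only through the logarithm, whose argument scales as $\alpha_s^{-3/2}\sqrt{eB}/\kappa$. At fixed coupling the rate thus passes through a minimum and then rises logarithmically.

For $eB\sim T^2$ the expansion in $T^2/eB$ fails, but there \eq{total} is smaller than the one-loop rate by a power of $\alpha_s$. Hence the sum of \eq{total} and the one-loop rate \cite{Tuchin:2012,Wang:2020} is accurate at leading order throughout $T^2\lesssim eB\lesssim T^2/\alpha_s$. By \eq{thr}, the one-loop term stops being dominant at
\begin{equation}\label{cross}
\min_fb_f\simeq\omega T(1+|\cos\theta|)\ln\frac1{\alpha_s}\,,
\end{equation}
to logarithmic accuracy.

\section{Conclusions}\label{sec:concl}

In the chiral limit a sufficiently strong magnetic field suppresses the radiation of the QGP. Beyond the field \eq{cross}, synchrotron radiation gives way to gluon-induced emission with the spectrum \eq{total}. The rate first decreases as $1/B$ according to \eq{closed}, and then levels off according to \eq{large}. Over the same range the degree of linear polarization changes from zero to one. Suppression of photon production by a strong field has also been found in a strongly coupled holographic plasma \cite{Avila}.

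The result has three main limitations. First, it is asymptotic in $\alpha_s$ and $T^2/eB$. For thermal photons the invariants in \eq{Fexp} are of order $10\,T^2$, and $b_f$ must exceed this scale. The fields produced at RHIC and LHC do not, so \eq{total} should not be compared with their data.

Second, a quark mass $m$ reopens annihilation within the LLL, with a rate of order $\alpha\,eB\,m^2/T^2$. This known one-loop term must be added unless $m^2\ll\alpha_sT^6/(eB)^2$.

Third, a narrow cone around the field is excluded. There the denominator in \eq{J0} becomes small, the photon mixes resonantly with the chiral magnetic wave, and a further resummation is needed.

\appendix
\section{Power counting of the omitted terms}

For $M\lesssim T$ the rate \eq{total} is of order $M^2T^4/B^2$, up to a logarithm. Three kinds of corrections have to be compared with it. In the regime \eq{regime}, logarithms of $eB/T^2$ are at most of order $\ln(1/\alpha_s)$, and the exponentially small quark mass generated by magnetic catalysis \cite{Miransky} is irrelevant.

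\emph{Corrections to the current.} The anomaly equation is exact, so it suffices to examine \eq{drift}. Eliminating the excited Landau levels turns $\bm J_{v\bot}$ and $J_{v0}-vJ_{vz}$ into series of local gauge-invariant operators. Their coefficients do not depend on $T$. The series respect chiral symmetry, rotations about $\bm B$ and boosts along $\bm B$.

(i) A quark bilinear contains two LLL fields $u$ of the same Weyl species. The condition $\Pi u=0$ trades transverse derivatives of $u$ for gluon fields and total derivatives. The boost weight of $u^\dagger u$ can be compensated only by the covariant derivative $\mathcal D_v=\mathcal D_t+v\mathcal D_z$. Thus $\bm J_{v\bot}$ requires one $\mathcal D_v$ and one transverse derivative, while $J_{v0}-vJ_{vz}$ requires two factors of $\mathcal D_v$. Since $\mathcal D_vu=0$ at lowest order, $\mathcal D_v$ survives only inside a field strength or acting on one. At order $1/b$ this leaves the drift term in $\bm J_{v\bot}$ and nothing in $J_{v0}-vJ_{vz}$. Higher operators are suppressed by powers of $T/\sqrt b$, as \eq{Fexp} illustrates.

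(ii) Bilinears of the other Weyl species enter only through gluon loops, with coefficients at most of order $\alpha_s$. The only one of lower dimension than the drift term is the density of the opposite movers, which can appear in $J_{v0}-vJ_{vz}$. It changes \eq{J0} by a relative amount of order $\alpha_s$ at fixed $\theta$.

(iii) A local color-singlet current built from gluons needs two field strengths and one derivative, and has a coefficient of order $eg^2/b$. The anomalous term retained in \eq{O} has two field strengths and a coefficient of order $eg^2/\kappa$. The ratio is of order $T^2/b$.

(iv) Four-quark operators arise from the exchange of a gluon with $q\sim\sqrt b$. For opposite movers they are included in Sec.~\ref{sec:brem}. Quarks with a common velocity can supply only $\omega=vk_z$ and do not radiate.

\emph{Corrections to the Gaussian average.} Absorb $g$ into the gluon field. The Yang-Mills vertices are then of order $1/g^2$, and the propagator is of order $g^2$. A quark loop with soft legs is proportional to the Landau degeneracy, that is to $b/T^2\sim M^2/(g^2T^2)\lesssim1/g^2$. The two-leg loop must therefore be resummed, which is what \eq{lin} does. After this resummation every additional gluon loop costs a factor $g^2$, up to logarithms. In particular, the thermal gluon self-energy $g^2T^2$ is small compared with both $M^2$ and $T^2$. The connected four-point function of the soft color currents has one quark loop instead of two, and is suppressed by $T^2/b$.

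\emph{Soft and collinear regions.} The loop counting is modified for momenta of order $gT$ or less. The integrals \eq{RC}, \eq{RB} and \eq{RD} converge in these regions, which contribute a vanishing fraction of the rate. At $B=0$, higher-order diagrams are promoted to leading order because the photon can be collinear with a quark \cite{AMY}. Here the quarks move along the field, and the corresponding denominators $\omega\mp k_z$ are of order $T$. Nearly collinear gluons occur for $M\ll T$. In the $PP$ and $PG$ channels their energy differences are of order $M^2/T$, much larger than the damping rate $g^2T$, so rescattering is a small correction. In the $GG$ channel the collinear amplitude vanishes by \eq{VGG}.

\end{document}
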